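\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Optimal frequency dependence in estimates for Neumann functions and an
application to quantitative photo-acoustic imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Neumann function of $\nabla\cdot\gamma\nabla-ik$, where
$\gamma\in\cC^{0,\lambda}$, with the one obtained by freezing $\gamma$ at the
pole. We find the optimal bound for the difference and its gradient, jointly in
the distance to the pole and in $k>0$. The bound holds in the interior of
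Lipschitz domains and up to the boundary of $\cC^{1,\lambda/2}$ domains. The
exponent $\lambda/2$ cannot be lowered, even for convex domains. In arbitrary
Lipschitz domains we prove a global bound whose exponential rate and power of $k$
are optimal. We apply the results to the kernel arising in photo-acoustic imaging
of a small absorber.
\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35J08, 35J25, 31B20}

\noindent{\footnotesize{\bf Key words.} Neumann function, H\"older coefficients,
large parameter, boundary regularity, quantitative photo-acoustic imaging}

\section{Introduction and motivation}

The aim of this paper is to determine how well the Neumann function of
$\nabla\cdot\gamma\nabla-ik$ is approximated when the coefficient is frozen at the
pole. Here $k>0$, and $\gamma$ is a positive $\lambda$-H\"older function on a
bounded domain $\Omega\subset\RR^d$, $d\ge3$. The Neumann function solves
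\begin{equation}\label{basic}
\left\{\begin{aligned}
-(\nabla\cdot\gamma\nabla-ik)N(\cdot,y)&=\delta_y&&\text{in }\Omega,\\
\gamma\nabla N(\cdot,y)\cdot n&=0&&\text{on }\p\Omega,
\end{aligned}\right.
\end{equation}
with $n$ the outward unit normal. We write $N_0$ for the Neumann function with the
constant coefficient $\gamma(y)$, and $r=|x-y|$.

The question comes from quantitative photo-acoustic imaging. The absorption
coefficient of a small anomaly is recovered in \cite{ABJK} from an expansion that
rests on the singularity of $N$, and there $k$ is proportional to the product of
the modulation frequency and the scattering coefficient. To handle variable
scattering, Ammari, Kang and Kim \cite[Theorem 2.1]{AKK} proved that in a $\cC^1$
domain, for $0<\lambda<1$ and $k\ge k_0>0$,
\begin{equation}\label{old}
|N-N_0|\le Cr^{2-d+\lambda},\qquad
|\nabla_x(N-N_0)|\le Cr^{1-d+\lambda}(1+kr^2),
\end{equation}
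the second estimate being an interior one. Both $N$ and $N_0$ decay exponentially
in $\sqrt k\,r$. So once $r$ is well beyond the diffusion length $k^{-1/2}$, the
bounds \eqref{old} are much larger than the functions being compared.

To describe our results, let $G$ be the fundamental solution of the frozen
operator in $\RR^d$. We show that for all $k>0$
\begin{equation}\label{new}
|N(x,y)-N_0(x,y)|\le C\,r^\lambda(1+\sqrt k\,r)\,e^{C\sqrt k\,r^{1+\lambda}}\,|G(x-y)|,
\end{equation}
with an extra logarithm when $d=3$ and $\lambda=1$, and we prove the corresponding
bounds for derivatives. One example shows that every factor in \eqref{new} is
needed. Thus freezing is accurate up to the distance $k^{-1/(2+2\lambda)}$, and in
general no farther.

Estimate \eqref{new} holds in the interior of any Lipschitz domain. One would like
it to hold up to the boundary of every $\cC^1$ domain, as the first bound in
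\eqref{old} does. This is false, and we find the exact threshold: \eqref{new} holds
globally in all $\cC^{1,\alpha}$ domains if and only if $\alpha\ge\lambda/2$. For
rougher domains we prove a substitute that keeps the exact exponential rate.

Section 2 contains the estimates and Section 3 the examples showing that they are
sharp. In Section 4 we return to photo-acoustic imaging.

\section{Estimates for Neumann functions}

Let $\Omega\subset\RR^d$, $d\ge3$, be a bounded Lipschitz domain, and let
$Lu=\nabla\cdot(\gamma\nabla u)-iku$ with $k>0$. The coefficient is real and satisfies
\begin{equation}\label{ell}
\nu\le\gamma\le\nu^{-1},\qquad |\gamma(z)-\gamma(w)|\le\Lambda|z-w|^\lambda,
\end{equation}
where $\nu,\lambda\in(0,1]$. Given $x\ne y$ in $\Omega$, we put
\[
\gamma_0=\gamma(y),\quad d_y=\dist(y,\p\Omega),\quad r=|x-y|,\quad h=k^{-1/2},\quad
\tau=r/h,\quad a=1/\sqrt2 .
\]
The Neumann functions of $L$ and $L_0=\gamma_0\Delta-ik$ are $N$ and $N_0$. The
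modulus of the fundamental solution of $L_0$ in $\RR^d$ is comparable to
\[
\cG=r^{2-d}(1+\tau)^{(d-3)/2}e^{-a\tau/\sqrt{\gamma_0}} .
\]
We set $\ell_j=\log\big(2+(r+\tau)^{-1}\big)$ if $(d,\lambda,j)=(3,1,0)$, and
$\ell_j=1$ in all other cases. We write $\Omega_t(x)=\Omega\cap B_t(x)$. The
constants $C,c>0$ depend on $d,\nu,\lambda,\Lambda,\Omega$ and on any further
regularity that is assumed, but never on $k$, $x$ or $y$. The notation $A\asymp B$
means $cB\le A\le CB$.

Our main result is the following.

\begin{thm}\label{main}
Assume that either {\rm(a)} $r<d_y/2$, or {\rm(b)} $\Omega$ is a
$\cC^{1,\lambda/2}$ domain. Then for all $k>0$ and $j=0,1$,
\begin{equation}\label{est1}
|\nabla_x^j(N(x,y)-N_0(x,y))|\le C\ell_j\,r^{\lambda-j}(1+\tau)^{1+j}\,e^{Cr^\lambda\tau}\,\cG .
\end{equation}
If {\rm(a)} holds and $\gamma\in\cC^{1,\mu}(\overline\Omega)$ for some $\mu>0$, then
\eqref{est1} holds with $\lambda=1$ for $j=2$ as well.
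\end{thm}

Let $\rho_\gamma(x,y)$ be the infimum of $\int\gamma^{-1/2}ds$ over the paths in
$\Omega$ joining $x$ to $y$, and let $\rho_*=\min\{\rho_\gamma,\rho_{\gamma_0}\}$.
Since $\Omega$ is Lipschitz, each of these is comparable to $|x-y|$.

\begin{thm}\label{lip}
In every bounded Lipschitz domain, for all $x\ne y$, all $k>0$, and $j=0$,
\begin{equation}\label{est2}
|\nabla_x^j(N(x,y)-N_0(x,y))|\le C\ell_j\min\{1,r^\lambda(1+\tau)\}\,
r^{2-d-j}(1+\tau)^{d-2+j}\,e^{-a\rho_*(x,y)/h}.
\end{equation}
The estimate holds for $j=1$ if $r<d_y/2$ or if $\Omega$ is $\cC^{1,\alpha}$ for
some $\alpha>0$. It holds for $j=2$, with $\lambda=1$, if $r<d_y/2$ and
$\gamma\in\cC^{1,\mu}(\overline\Omega)$.
\end{thm}

The right side of \eqref{est2} is at most
$C\ell_j\,r^{2-d-j+\lambda}e^{-c\sqrt k\,r}$. Hence Theorem \ref{lip} implies all
four estimates of \cite[Theorem 2.1]{AKK}, with no lower bound on $k$ and with
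exponential decay in place of the factors $1+kr^2$. In \cite[Remark 2.8]{AKK} those
factors are removed, without decay, for smoother $\gamma$.

We first collect bounds that are uniform in $k$. We then estimate $N$ in an almost
flat model domain. There a perturbation of size $\epsilon$ of the coefficient lowers
the decay rate by $O(\epsilon)$, whereas a boundary of slope $\beta$ lowers it only
by $O(\beta^2)$. This is the origin of the exponent $\lambda/2$.

For $k=0$, comparison with the frozen Green's function was carried out by Dolzmann
and M\"uller \cite{DM}; see \cite{DKL} for non-divergence equations, and
\cite{CK,KS} for pointwise bounds on Neumann functions in Lipschitz domains. These
works do not address large $k$. Ancona \cite{An} compares positive Green's functions
of nearby operators up to constants. Carletti \cite{Ca} treats a large real
parameter on closed manifolds, with a small loss in the exponential rate. Lemma
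\ref{agmon} below is an instance of Agmon's method \cite{Ag}. Bounds of that type,
the role of the sphere in their sharpness, and the use of the Phragm\'en--Lindel\"of
theorem are familiar for heat kernels \cite{Si,CS}. Ikehata and Kawashita \cite{IK}
estimate iterated boundary kernels with a large parameter on strictly convex
$\cC^{2,\alpha}$ surfaces, which is the closest antecedent we know of Lemma
\ref{bdry}. We have not found \eqref{est1} or the threshold $\lambda/2$ in the
literature.

\subsection{Local estimates}

In this subsection and the next two, $D$ is $\Omega$, $\RR^d$, or a domain
$\{z_d>\psi(z')\}$ with $|\nabla\psi|\le1$, and $\gamma$ satisfies \eqref{ell} on $D$.
We put $1/|D|=0$ if $D$ is unbounded. Let $\|\cdot\|_{m,\mu;R}$ be the
scale-invariant $\cC^{m,\mu}$ norm on $D_R(x)$.

The next lemma consists of the De Giorgi--Nash--Moser and Schauder estimates for the
conormal problem; see \cite[Chapters 6 and 8]{GT} and \cite[Chapter 5]{Li}. After
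dilation to $R=1$ we have $k\le1$, so $iku$ is a bounded lower order term.

\begin{lem}\label{local}
Let $x\in D$ and $R\le\min\{h,\diam D\}$. Let $u$ be a weak solution of
$-Lu=f+\nabla\cdot F$ in $D_{2R}(x)$ with $(\gamma\nabla u+F)\cdot n=0$ on
$\p D\cap B_{2R}(x)$. Put $S=\sup|u|+R^2\sup|f|$, the suprema being over $D_{2R}(x)$.
\begin{enumerate}
\item[{\rm i)}] If $f=0$ and $F=0$, then $|u(x)|\le CR^{-d/2}\|u\|_{L^2(D_R(x))}$.
\item[{\rm ii)}] If $F=0$, then
$\|\nabla u\|_{L^2(D_t(x))}\le C(t/R)^{\lambda_0}t^{d/2-1}S$ for $t\le R$, where
$\lambda_0>0$.
\item[{\rm iii)}] If $B_{2R}(x)\subset D$ or $D$ is $\cC^{1,\alpha}$, then for small
$\mu>0$,
\[
\|u\|_{1,\mu;R}\le C(S+R\|F\|_{0,\mu;2R}).
\]
If $B_{2R}(x)\subset D$, $\gamma\in\cC^{1,\mu}$ with $\mu<1$, and $f$ is constant, then
$\|u\|_{2,\mu;R}\le C(S+R\|F\|_{1,\mu;2R})$.
\end{enumerate}
\end{lem}

\subsection{Basic properties of the Neumann function}

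The Neumann heat kernel $p_t$ of $\nabla\cdot\gamma\nabla$ is symmetric. For $t\le1$,
and for all $t$ if $D$ is unbounded, it satisfies
\[
0\le p_t(z,w)\le Ct^{-d/2}e^{-c|z-w|^2/t},\qquad
|p_t(z,w)-p_t(z_1,w)|\le C\frac{|z-z_1|^{\lambda_0}}{t^{(d+\lambda_0)/2}}e^{-c|z-w|^2/t}
\]
when $|z-z_1|\le|z-w|/2$; see \cite{AT,GS}. In $\Omega$, the spectral gap shows that
$p_t-1/|\Omega|$ is $O(e^{-ct})$ in $\cC^{0,\lambda_0}$ for $t\ge1$. For $\kappa\ne0$
with $|\arg\kappa|\le\pi/4$, the Neumann function of $\nabla\cdot\gamma\nabla-\kappa^2$ is
\begin{equation}\label{laplace}
N^\kappa(z,w)=\frac1{\kappa^2|D|}+\int_0^\infty e^{-\kappa^2t}\Big(p_t(z,w)-\frac1{|D|}\Big)dt .
\end{equation}
In particular $N=N^{\sqrt{ik}}$ is symmetric. The function $\hat N=N-(ik|D|)^{-1}$
satisfies $-L\hat N(\cdot,w)=\delta_w-1/|D|$.

\begin{lem}\label{basiclem}
Uniformly in $k>0$, for $|z-z_1|\le|z-w|/2$ and $t>0$,
\begin{gather}
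|\hat N(z,w)|\le C|z-w|^{2-d},\qquad
|N(z,w)-N(z_1,w)|\le C|z-z_1|^{\lambda_0}|z-w|^{2-d-\lambda_0},\label{point}\\
\|\nabla N(\cdot,w)\|_{L^2(D_{2t}(w)\setminus D_t(w))}\le Ct^{1-d/2}.\label{ann}
\end{gather}
If $u$ is as in Lemma \ref{local} ii), possibly for another coefficient satisfying
\eqref{ell}, then
\begin{equation}\label{pair}
\int_{D_R(x)}|\nabla N(z,x)|\,|\nabla u(z)|\,dz\le CS .
\end{equation}
\end{lem}

\begin{proof}
Since $|e^{-ikt}|=1$, integrating the heat kernel bounds gives \eqref{point}.
Caccioppoli's inequality is independent of $k$, because the term containing $ik$
drops out on taking real parts. Applied to $\hat N$ it gives \eqref{ann}. By
\eqref{ann} and Lemma \ref{local} ii), the dyadic annulus of radius $t$ contributes at
most $C(t/R)^{\lambda_0}S$ to \eqref{pair}.
\end{proof}

Let $N_0$ correspond to any constant coefficient $\gamma_0$. Testing the equation of
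each Neumann function with the other gives
\begin{equation}\label{diff}
N(x,y)-N_0(x,y)=-\int_D(\gamma(z)-\gamma_0)\nabla_zN(z,x)\cdot\nabla_zN_0(z,y)\,dz .
\end{equation}
This is legitimate because each function is $W^{1,1}$ near its own pole and $\cC^1$
near the other pole. For unbounded $D$ we also use the decay proved next.

\subsection{Exponential decay}

\begin{lem}\label{agmon}
Let $h\le\diam D$, $w\in D$ and $0<\theta\le1/2$. Then
\begin{gather}
|N(z,w)|\le Ch^{2-d}e^{-a\rho_\gamma(z,w)/h}\qquad\text{if }|z-w|\ge h,\label{A1}\\
\int_{D\setminus B_h(w)}e^{2a(1-\theta)\rho_\gamma(z,w)/h}|\nabla N(z,w)|^2dz\le C\theta^{-1}h^{2-d}.\label{A2}
\end{gather}
\end{lem}

\begin{proof}
Let $u=N(\cdot,w)$ and $\kappa=\sqrt{ik}$, so that $\Re\kappa=a/h$. Let $\phi$ be real,
bounded and Lipschitz, with $\phi(w)=0$ and $\gamma|\nabla\phi|^2\le1$. Put
$W=e^{2a\phi/h}$. Expanding the square verifies that
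\[
\Re\Big(\bar\kappa\big[\gamma\nabla u\cdot\nabla(W\bar u)+\kappa^2W|u|^2\big]\Big)
=\frac ah\,WQ,\qquad
Q=\gamma|\nabla u+\kappa u\nabla\phi|^2+k(1-\gamma|\nabla\phi|^2)|u|^2 .
\]
Test the equation with $\eta^2W\bar u$, where $\eta=0$ in $B_{h/2}(w)$, $\eta=1$ outside
$B_h(w)$, and $|\nabla\eta|\le C/h$. If $D$ is unbounded, we also cut off at a distance
$T\to\infty$, which by Lemma \ref{basiclem} produces an error $O(T^{2-d})$. Since
$(k|D|)^{-1}\le Ch^{2-d}$, we have $|u|\le Ch^{2-d}$ on the support of $\nabla\eta$.
Together with \eqref{ann} this gives
\[
\int_{D\setminus B_h(w)}WQ\le Ch^{2-d}.
\]
Take $\phi=\min\{(1-\theta)\rho_\gamma(\cdot,w),m\}$. Then $Q\ge c\theta|\nabla u|^2$, and
letting $m\to\infty$ proves \eqref{A2}.

For $|z-w|\le3h$, \eqref{A1} follows from \eqref{point}. Otherwise take
$\phi=\min\{\rho_\gamma(\cdot,w),m\}$ with
$m=\inf_{D_h(z)}\rho_\gamma(\cdot,w)\ge\rho_\gamma(z,w)-Ch$. On $D_h(z)$ we have $\phi=m$
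and $Q\ge k|u|^2$. Hence $\|u\|^2_{L^2(D_h(z))}\le Ch^{4-d}e^{-2am/h}$, and Lemma
\ref{local} i) gives \eqref{A1}.
\end{proof}

\subsection{Convolution estimates}

Let $G_\kappa$ be the fundamental solution of $-\Delta+\kappa^2$, let
$g_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/4s}$, and put $G_b^\sharp=(1+|z|^{-1})G_b$. For
$1/2\le b\le a$ we have
\begin{gather}
G_b=\int_0^\infty e^{-b^2s}g_s\,ds\asymp|z|^{2-d}(1+|z|)^{(d-3)/2}e^{-b|z|},\label{G1}\\
|\nabla G_b|=\frac{|z|}2\int_0^\infty e^{-b^2s}g_s\,\frac{ds}s\asymp G_b^\sharp .\label{G2}
\end{gather}
With $\varkappa=e^{i\pi/4}$, we also have $|G_\varkappa|\asymp G_a$ and
$|\nabla G_\varkappa|\asymp G_a^\sharp$. The comparisons are the usual asymptotics of
modified Bessel functions.

\begin{lem}\label{conv}
If $1/2\le b\le b'\le a$, then
$G^\sharp_{b'}*G^\sharp_b\le C\min\{1+|z|,(b'-b)^{-1}\}\,G_b$.
\end{lem}

\begin{proof}
Put $\chi=|z|^{1-d}1_{|z|\le1}$. Then $G_b^\sharp\le C(G_b+\chi)$ and
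$\chi*\chi+\chi*G_b\le CG_b$. For $b<b'$ the resolvent identity gives
$G_{b'}*G_b=(G_b-G_{b'})/(b'^2-b^2)\le G_b/(b'-b)$. Also
$G_{b'}*G_b\le G_b*G_b=-(2b)^{-1}\p_bG_b\le C(1+|z|)G_b$.
\end{proof}

\begin{lem}\label{bdry}
Let $D=\{z_d>\psi(z')\}$ with $\sup|\nabla\psi|+[\nabla\psi]_{0,\alpha}\le\beta\le1$. Let
$1/2\le b<a$, $\delta=a^2-b^2$, and $w\in D$. Then
\[
\int_{\p D}|\p_nG_\varkappa(z-x)|\,G_b(z-w)\,d\sigma(z)\le C\,G_b(x-w)\times
\begin{cases}\beta\delta^{-1/2},&x\in\p D,\\
1+\beta\delta^{-1/2},&x\in D,\ |x-w|\ge1,\end{cases}
\]
where $C$ depends only on $d$ and $\alpha$.
\end{lem}

\begin{proof}
Put $H(x)=x_d-\psi(x')$ and $t=|z-x|$. For $z\in\p D$, Taylor's formula gives
$|n(z)\cdot(z-x)|\le H(x)+2\beta t\min\{1,t^\alpha\}$. Therefore
\begin{equation}\label{kernel}
|\p_nG_\varkappa(z-x)|\le C\beta t^{1-d+\alpha}1_{t\le1}+C\beta G_a(z-x)+CH(x)\,t^{-1}|\nabla G_a(z-x)| .
\end{equation}
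The first term contributes at most $C\beta G_b(x-w)$. This is clear if $|x-w|\ge2$, and
otherwise it follows by splitting the integral at $|z-w|=|x-w|/2$.

For the other terms we use, for $0<s<T$, the identity
\[
g_s(z-x)\,g_{T-s}(z-w)=g_T(x-w)\,g_\theta(z-m),\qquad
\theta=\frac{s(T-s)}T,\quad m=x+\frac sT(w-x).
\]
For $z\in\p D$ we have $|z-m|^2\ge\frac12|z'-m'|^2+\frac14H(m)^2$, and so
\[
\int_{\p D}g_\theta(z-m)\,d\sigma(z)\le C\theta^{-1/2}e^{-cH(m)^2/\theta}.
\]
Splitting at $s=T/2$ shows that
\begin{equation}\label{abel}
\int_0^Te^{-\delta s}\theta^{-1/2}ds\le C\delta^{-1/2}.
\end{equation}
By \eqref{G1}, the second term of \eqref{kernel} thus contributes at most
\[
C\beta\int_0^\infty e^{-b^2T}g_T(x-w)\int_0^Te^{-\delta s}\theta^{-1/2}ds\,dT\le C\beta\delta^{-1/2}G_b(x-w).
\]
This settles the case $x\in\p D$, in which $H(x)=0$.

By \eqref{G2}, the third term contributes at most
$C\int_0^\infty e^{-b^2T}g_T(x-w)J(T)\,dT$, where
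\[
J(T)=\int_0^Te^{-\delta s}\,\frac{H(x)}s\,\theta^{-1/2}e^{-cH(m)^2/\theta}ds .
\]
Since $H(w)\ge0$ and $|\nabla\psi|\le\beta$,
\[
H(m)\ge\Big(1-\frac sT\Big)\Big(H(x)-2\beta|x-w|\frac sT\Big).
\]
By \eqref{abel}, the values of $s$ with $H(x)/s\le4\beta|x-w|/T$ contribute at most
$C\beta\delta^{-1/2}|x-w|/T$ to $J$. For the remaining values,
$H(m)\ge\frac12(1-s/T)H(x)$. Put $v=H(x)^2(1/s-1/T)$. Then $H(m)^2/\theta\ge v/4$ and
$H(x)s^{-1}\theta^{-1/2}ds=v^{-1/2}|dv|$, so these values contribute at most
$\int_0^\infty v^{-1/2}e^{-cv}dv$. Hence $J(T)\le C+C\beta\delta^{-1/2}|x-w|/T$. We
conclude by \eqref{G1} and \eqref{G2}, since $G_b^\sharp\le2G_b$ for $|z|\ge1$.
\end{proof}

\subsection{Global estimates in almost flat domains}

\begin{thm}\label{model}
There are $A,C,\epsilon_0>0$, depending only on $d,\alpha,\lambda$, with the following
property. Let $k=1$ and $0<\epsilon\le\epsilon_0$. Let $D$ be $\RR^d$ or a domain as in
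Lemma \ref{bdry} with $\beta=\sqrt\epsilon$. Assume that
$\sup|\gamma-1|+[\gamma]_{0,\lambda}\le\epsilon$. Then $b=a-2A\epsilon\ge1/2$, and
\[
|N(z,w)|\le CG_b(z-w),\qquad|\nabla_zN(z,w)|\le CG_b^\sharp(z-w)\qquad(z,w\in D).
\]
\end{thm}

\begin{proof}
We choose $A\ge1$ large, and then $\epsilon_0=(a-1/2)/(2A)$. The constants $C$ below do
not depend on $A$. A bound $|N(\cdot,w)|\le MG_b(\cdot-w)$ implies
$|\nabla N(\cdot,w)|\le CMG_b^\sharp(\cdot-w)$, by Lemma \ref{local} iii) with
$R=\min\{1,|z-w|\}/4$.

Let $N_0$ be the Neumann function for the coefficient $1$, and put $b'=a-A\epsilon$. We
first claim that
\begin{equation}\label{step1}
|N_0(z,w)|\le CG_{b'}(z-w).
\end{equation}
This is clear if $D=\RR^d$. Otherwise Green's formula and the jump relation for the
double layer potential give
\begin{equation}\label{green}
\vartheta(x)N_0(x,w)=G_\varkappa(x-w)-\int_{\p D}\p_nG_\varkappa(z-x)N_0(z,w)\,d\sigma(z),
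\end{equation}
where $\vartheta=1$ in $D$ and $\vartheta=1/2$ on $\p D$. The number
$M=\sup_{\p D}|N_0(\cdot,w)|/G_{b'}(\cdot-w)$ is finite by \eqref{point} and \eqref{A1},
since $b'<a$. As $a^2-b'^2\ge A\epsilon$, Lemma \ref{bdry} gives $M/2\le C+CA^{-1/2}M$.
Thus $M\le C$ for large $A$. Now \eqref{step1} follows from \eqref{green} and the second
case of Lemma \ref{bdry} if $|z-w|\ge1$, and from \eqref{point} otherwise.

Next let $M=\sup_D|N(\cdot,w)|/G_b(\cdot-w)$. It is finite by \eqref{point} and
\eqref{A1}, because $a\rho_\gamma(z,w)\ge a(1+\epsilon)^{-1/2}|z-w|$ and
$a(1+\epsilon)^{-1/2}>b$. By \eqref{diff}, \eqref{step1} and Lemma \ref{conv},
\[
|N(z,w)|\le CG_{b'}(z-w)+C\epsilon M\,(G^\sharp_{b'}*G_b^\sharp)(z-w)\le(C+CA^{-1}M)\,G_b(z-w).
\]
Hence $M\le C$ for large $A$.
\end{proof}

\subsection{Proof of Theorem \ref{lip}}

Dividing $L$ by $\gamma_0$, we may assume that $\gamma_0=1$. Put
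$u=N(\cdot,y)-N_0(\cdot,y)$ and $R=\min\{h,r/100\}$.

\medskip\noindent{\it The case $\tau\le100$, $j=0$.}
Here $R=r/100$. For $w\in\Omega_R(x)$, write $u(w)=I_1(w)+I_2(w)$, where $I_1$ and $I_2$
are the parts of \eqref{diff} over $|z-y|<4r$ and $|z-y|\ge4r$. On $\Omega_R(w)$ and
$\Omega_R(y)$ we use \eqref{pair}, with $\hat N_0$ and $\hat N$ respectively as the
regular function. On the rest of $\Omega_{4r}(y)$ we use \eqref{ann}. This gives
$|I_1(w)|\le Cr^{2-d+\lambda}$. By \eqref{ann}, and by \eqref{A2} with $\theta=1/2$ when
$t\ge h$,
\[
|I_2(w)|\le C\sum_tt^{2-d+\lambda}e^{-ct/h}\le C\ell_0r^{2-d+\lambda},
\]
the sum being over $t=2^ir\le\diam\Omega$ with $i\ge2$. This proves \eqref{est2}.

We also need an oscillation bound without the logarithm. By \eqref{point} and
Caccioppoli's inequality, the $L^2$ norm of $\nabla(N(\cdot,w)-N(\cdot,x))$ on the annulus
$t\le|z-y|\le2t$ is at most $C(r/t)^{\lambda_0}t^{1-d/2}$. Since $2-d+\lambda\le0$,
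summing over $t$ gives
\begin{equation}\label{osc}
|u(w)-u(x)|\le Cr^{2-d+\lambda},\qquad w\in\Omega_R(x).
\end{equation}

\noindent{\it The case $\tau>100$, $j=0$.}
Now $R=h$ and $h^{2-d}=r^{2-d}\tau^{d-2}$. If $r^\lambda\tau\ge1$, we apply \eqref{A1} to
$N$ and $N_0$ separately. Suppose that $r^\lambda\tau\le1$, that is, $r^{1+\lambda}\le h$.
Choose $C_1$ such that $\rho_*(x,y)\le C_1r$. Then
\begin{equation}\label{tri}
\rho_\gamma(z,x)+\rho_1(z,y)\ge\rho_*(x,y)-Ch+(|z-y|-C_1r)_+ .
\end{equation}
Indeed, for $|z-y|\ge C_1r$ this follows from $\rho_1(z,y)\ge|z-y|$. Otherwise, almost
minimizing paths from $z$ to $x$ have length at most $Cr$. Hence
$|\rho_\gamma(z,x)-\rho_1(z,x)|\le Cr^{1+\lambda}$, and the triangle inequality applies.

By \eqref{pair} and \eqref{A1}, the sets $\Omega_h(x)$ and $\Omega_h(y)$ contribute at most
$Cr^\lambda h^{2-d}e^{-a\rho_*(x,y)/h}$ to \eqref{diff}. On their complement we use the
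Cauchy--Schwarz inequality and \eqref{A2} with $\theta=1/\tau$. By \eqref{tri}, the
contribution is at most
\[
C\tau h^{2-d}\sup_z|z-y|^\lambda e^{-a(1-\theta)(\rho_\gamma(z,x)+\rho_1(z,y))/h}
\le Cr^\lambda\tau\,h^{2-d}e^{-a\rho_*(x,y)/h}.
\]

\noindent{\it Derivatives.}
Let $F=(\gamma-1)\nabla N_0(\cdot,y)$. For any constant $c_0$, we have
$-L(u-c_0)=-ikc_0+\nabla\cdot F$ and $(\gamma\nabla u+F)\cdot n=0$. Moreover
$\|\gamma-1\|_{j-1,\mu;R}\le Cr^\lambda$ under the hypotheses for $j=1,2$, with $\mu$
small. We apply Lemma \ref{local} iii) first to $N_0$, and then with $R/2$ to $u-c_0$.
The result is
\begin{equation}\label{der}
R^j|\nabla^ju(x)|\le C\Big(\sup_{\Omega_R(x)}|u-c_0|+kR^2|c_0|+r^\lambda S_0\Big),
\end{equation}
where $S_0$ is the quantity $S$ of that lemma for either $N_0(\cdot,y)$ or
$\hat N_0(\cdot,y)$. If $\tau\le100$, take $c_0=u(x)$ and use \eqref{osc},
$\tau^2\ell_0\le C$, and $S_0\le Cr^{2-d}$. If $\tau>100$, take $c_0=0$ and use the case
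$j=0$ and \eqref{A1}. \qed

\subsection{Proof of Theorem \ref{main}}

Again let $\gamma_0=1$, and let $r_0$ be a small constant. If $\tau\le100$, then
\eqref{est1} is equivalent to \eqref{est2}. If $r\ge r_0$, it follows from \eqref{est2},
because $\rho_*(x,y)\ge r-Cr^{1+\lambda}$ and $(1+\tau)^{(d-1)/2}\le e^{Cr^\lambda\tau}$.
We may therefore assume that $r<r_0$ and $h<r/100$.

We construct a model $(D,\tilde\gamma)$ that agrees with $(\Omega,\gamma)$ in $B_{2r}(y)$.
If this ball lies in $\Omega$, take $D=\RR^d$. Otherwise (b) holds. Then we write
$\p\Omega$ as a graph over its tangent plane at a point of the ball, and cut off the
graphing function at a distance comparable to $r$. This gives $\psi$ with
$|\nabla\psi|\le Cr^{\lambda/2}$ and $[\nabla\psi]_{0,\lambda/2}\le C$. We extend $\gamma$
from $\Omega_{2r}(y)$ with the same H\"older seminorm, and truncate so that
$|\tilde\gamma-1|\le Cr^\lambda$.

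Since $h\le r$, after dilation by $1/h$ the model satisfies the hypotheses of Theorem
\ref{model} with $\alpha=\lambda/2$ and $\epsilon=Cr^\lambda$. Its Neumann function thus obeys
\[
|\tilde N(z,w)|\le Ch^{2-d}G_b\big((z-w)/h\big),\qquad b=a-Cr^\lambda .
\]
Let $\rho$ be any of the distances defined by $\gamma$, $1$ and $\tilde\gamma$. For
$w\in\Omega_{2r}(y)$, a path from $w$ to $\xi$ crosses every smaller sphere centered at
$w$, so
\begin{equation}\label{rho}
\rho(\xi,w)\ge(1-Cr^\lambda)\min\{|\xi-w|,3r\}+c\,(|\xi-w|-3r)_+ .
\end{equation}

Let $w\in\Omega_h(x)\cup\{y\}$, and let $z\in\Omega$ satisfy $|z-x|,|z-y|\le1.1r$. Choose
$\eta$ equal to $1$ on $B_{1.75r}(y)$ and supported in $B_{1.9r}(y)$, with
$|\nabla\eta|\le C/r$. Test the equation of $N(\cdot,w)$ with $\eta\tilde N(\cdot,z)$, and
that of $\tilde N(\cdot,z)$ with $\eta N(\cdot,w)$. Subtracting, we get
\begin{equation}\label{loc}
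N(z,w)-\tilde N(z,w)=\int_\Omega\gamma\nabla\eta\cdot\big(N(\cdot,w)\nabla\tilde N(\cdot,z)-\tilde N(\cdot,z)\nabla N(\cdot,w)\big).
\end{equation}
For $\xi$ in the support of $\nabla\eta$ we have $|\xi-w|\ge0.74r$ and $|\xi-z|\ge0.65r$. By
\eqref{A1}, \eqref{rho} and Lemma \ref{local} iii), the integral is at most
$Ch^{2-d}\tau^{d-1}e^{-1.39a(1-Cr^\lambda)\tau}$. For small $r_0$ this is at most
$Ch^{2-d}e^{-1.3a\tau}$. Since $|z-w|\le1.11r$, we obtain
\begin{equation}\label{sharpN}
|N(z,w)|+|N_0(z,w)|\le Ch^{2-d}G_b\big((z-w)/h\big),
\end{equation}
the argument for $N_0$ being the same with $\tilde\gamma=1$.

Let $E=\{z\in\Omega:|z-x|+|z-y|<1.1r\}$. By \eqref{sharpN} and Lemma \ref{local} iii), the
gradients of $N(\cdot,w)$ and $N_0(\cdot,w)$ are bounded on $E$ by
$Ch^{1-d}G_b^\sharp((z-w)/h)$. Now let $w\in\Omega_h(x)$, and consider \eqref{diff} for the
pair $(w,y)$. By Lemma \ref{conv}, the set $E$ contributes at most
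\begin{equation}\label{fin}
Cr^\lambda\tau\,h^{2-d}G_b\big((w-y)/h\big)\le Cr^\lambda\tau\,e^{Cr^\lambda\tau}\cG .
\end{equation}
The set $E$ contains $\Omega_h(w)$ and $\Omega_h(y)$, and outside $E$ we have
$|z-w|+|z-y|\ge1.09r$. By \eqref{A2} with $\theta=1/100$ and by \eqref{rho}, the complement
of $E$ contributes at most $Cr^\lambda h^{2-d}e^{-1.05a\tau}$. This is dominated by
\eqref{fin}.

We have proved \eqref{est1} for $j=0$, uniformly on $\Omega_h(x)$. The cases $j=1,2$ follow
from \eqref{der} with $c_0=0$, since \eqref{sharpN} gives $S_0\le Ce^{Cr^\lambda\tau}\cG$. \qed

\section{Sharpness of the estimates}

The first theorem of this section shows that \eqref{est1} is attained, up to the values of
the constants. The second shows that the regularity of $\p\Omega$ in Theorem \ref{main} is
optimal. The third concerns the rate and the power in \eqref{est2}.

\begin{thm}\label{radial}
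Let $\Omega=B_1(0)$, $\gamma(z)=1+|z|^\lambda$ and $y=0$. There are $K,c>0$ such that for
$k\ge K^2$, $r\le1/2$, $\tau\notin(1/K,K)$ and $j=0,1$,
\[
|\nabla_x^j(N(x,0)-N_0(x,0))|\ge c\,\ell_j\,r^{\lambda-j}(1+\tau)^{1+j}e^{cr^\lambda\tau}\cG .
\]
\end{thm}

\begin{thm}\label{mirror}
Let $0<\alpha<\lambda/2$ and $\gamma(z)=1+|z|^\lambda$. There are a bounded convex
$\cC^{1,\alpha}$ domain and $p_0>0$ such that no constant $C$ makes \eqref{est1} with $j=0$
true for all $x,y,k$, even after its right side is multiplied by $(1+\tau)^{p_0}$.
\end{thm}

\begin{thm}\label{lens}
Let $\Omega=B_3(0)$, $\gamma(z)=(1+|z|^2)^2/4$, $y=e_1/2$ and $x=-2e_1$. For every $p<d-2$,
\[
\limsup_{k\to\infty}\,\tau^{-p}e^{a\rho_*(x,y)/h}\,|N(x,y)-N_0(x,y)|=\infty .
\]
\end{thm}

\subsection{Proof of Theorem \ref{radial}}

Write $N(z,0)=u(t)$ and $N_0(z,0)=u_0(t)$ with $t=|z|$, and let $\kappa=\sqrt{ik}$. Then
$(t^{d-1}\gamma u')'=\kappa^2t^{d-1}u$ and $u'(1)=0$.

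Consider first $t\le h$. The flux identity
$-|S^{d-1}|t^{d-1}\gamma u'=1-ik\int_{B_t}u$ and its analogue for $u_0$, combined with
\eqref{point} and \eqref{est2}, give
\[
u'-u_0'=(\gamma u'-u_0')-t^\lambda u'=\frac{t^{1-d+\lambda}}{\gamma|S^{d-1}|}\big(1+O(t/h)\big).
\]
So $\Re(u'-u_0')\ge ct^{1-d+\lambda}$ for $t\le c_1h$, which is the claim for $j=1$ and
$\tau\le1/K$. Integrating, and using \eqref{est2} at $t=c_1h$, we get
\[
|u(r)-u_0(r)|\ge c\int_r^{c_1h}t^{1-d+\lambda}dt-Ch^{2-d+\lambda}\ge c\,\ell_0r^{2-d+\lambda}
\]
if $\tau\le1/K$ and $K$ is large.

Now let $\tau\ge K$. The energy identity on the shell $t<|z|<1$ reads
\[
-t^{d-1}\gamma u'\bar u=\int_t^1(\gamma|u'|^2+\kappa^2|u|^2)s^{d-1}ds .
\]
Multiply it by $\bar\kappa$ and take real parts. It follows that $u$ does not vanish, and that
$m=-\sqrt\gamma\,u'/(\kappa u)$ has $\Re m\ge0$. Hence $q=(1-m)/(1+m)$ satisfies $|q|\le1$.
The equation for $u$ becomes
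\[
q'=2\kappa\gamma^{-1/2}q+\frac g2(1-q^2),\qquad g=\frac{d-1}t+\frac{\gamma'}{2\gamma}.
\]
Define $m_0,q_0,g_0$ in the same way for $u_0$. Integrating backward from $t=1$ gives
$|q|+|q_0|\le Ch/t$ for $t\le3/4$. Furthermore,
\[
(q-q_0)'=\Big(2\kappa\gamma^{-1/2}-\frac g2(q+q_0)\Big)(q-q_0)
+2\kappa(\gamma^{-1/2}-1)q_0+\frac{g-g_0}2(1-q_0^2).
\]
Let $t_1=K_1h$ with $K_1$ a large constant. On $[t_1,3/4]$ the coefficient of $q-q_0$ has real
part at least $c/h$, and the last two terms are $O(t^{\lambda-1})$. Integrating backward from
$3/4$, we obtain on $[t_1,1/2]$
\[
m_0=1+O(h/t),\qquad m-m_0=O(ht^{\lambda-1}).
\]
Therefore
\[
\big(\log|u/u_0|\big)'=\Re\big(\kappa(m_0-\gamma^{-1/2}m)\big)=\frac ah(1-\gamma^{-1/2})+O(t^{\lambda-1}).
\]
The function $u_0$ equals $G_\kappa$ plus the multiple of $t^{1-d/2}I_{d/2-1}(\kappa t)$ that
makes $u_0'(1)=0$. By Bessel asymptotics, $|u_0(r)|\asymp\cG$ for $r\le1/2$ and large $k$.
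With \eqref{est2} this gives $\log|u/u_0|(t_1)=O(h^\lambda)$. Hence, for large $K$,
\[
\log|u/u_0|(r)\ge r^\lambda(c\tau-C)\ge cr^\lambda\tau/2 .
\]
A bound of the same form holds for $\log|u'/u_0'|$, because
$u'/u_0'=\gamma^{-1/2}(m/m_0)\,u/u_0$. Finally, $|u_0'|\asymp|u_0|/h$ and
$e^s-1\ge se^{s/2}$ for $s\ge0$. The theorem follows. \qed

\subsection{Passing to a real parameter}

The other two examples use positivity, which is available when $\kappa$ is real. By
\eqref{point}, Neumann functions extend continuously to distinct points of $\overline\Omega$.

\begin{lem}\label{PL}
Fix $x\ne y$ in $\overline\Omega$ and $p,b\ge0$. Suppose that
$k|N(x,y)|\le M(1+\tau)^pe^{-ab\tau}$ for all $k>0$. Then
$\kappa^2N^\kappa(x,y)\le C_pM(1+\kappa r)^pe^{-b\kappa r}$ for all $\kappa>0$.
\end{lem}

\begin{proof}
By \eqref{laplace}, the function $\kappa^2N^\kappa(x,y)(1+\kappa r)^{-p}e^{b\kappa r}$ is
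holomorphic for $|\arg\kappa|<\pi/4$, continuous on the closed sector, and of exponential
type. It is bounded by $C_pM$ on one boundary ray by hypothesis, and on the other by
conjugation. The Phragm\'en--Lindel\"of theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{mirror}}

{\it The domain.} For a rapidly increasing sequence $\kappa_n$, put
\[
s_n=\kappa_n^{-1/(1+2\alpha)},\qquad r_n=\kappa_n^{-1/(1+\lambda)} .
\]
Since $2\alpha<\lambda$, the ratio $r_n/s_n$ is a positive power of $\kappa_nr_n$. We may
assume that the intervals $[s_n,r_n]$ are disjoint. Define $\psi$ on $\RR$ by
$\psi(0)=\psi'(0)=0$ and
\[
\psi''(t)=\kappa_n^{-1/2}t^{-3/2}\ \text{ on }[s_n,r_n],\qquad\psi''=0\ \text{ elsewhere}.
\]
Then $0\le\psi''(t)\le|t|^{\alpha-1}$, so $\psi$ is convex and $\cC^{1,\alpha}$. Let $\chi$ be
smooth, convex and nondecreasing, with $\chi=0$ on $[0,1]$ and quadratic growth. The set
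$\Omega=\{z_d>\psi(z_1)+\chi(|z|)\}$ is a bounded convex $\cC^{1,\alpha}$ domain. Let
$\mathsf N^\kappa$ be the Neumann function of $\Delta-\kappa^2$ in $\Omega$.

\medskip\noindent{\it A lower bound for real $\kappa$.}
Fix a large $n$, and put $\kappa=\kappa_n$ and $y=(s_n,0,\dots,0,\psi(s_n))$. Let $t_i=4^is_n$
for $1\le i\le m$, where $m$ is the largest integer with $2t_m\le r_n$. Set
\[
P_i=\big\{z\in\p\Omega\cap B_1(0):\ t_i\le z_1\le2t_i,\ |(z_2,\dots,z_{d-1})|\le\sqrt{t_i/\kappa}\big\}.
\]
The analogue of \eqref{green} holds in $\Omega$. We have $\mathsf N^\kappa\ge0$, and convexity
gives $-\p_nG_\kappa(z-x)\ge0$. Letting the pole tend to $y$ and using Fatou's lemma, we get
\begin{equation}\label{pos}
\mathsf N^\kappa(x,y)\ge G_\kappa(x-y)+\int_{\p\Omega}|\p_nG_\kappa(z-x)|\,\mathsf N^\kappa(z,y)\,d\sigma(z),\qquad x\in\p\Omega\setminus\{y\}.
\end{equation}

Let $z\in P_i$ and $x\in P_l$ with $i<l$. Since $\kappa s_n$ is large, $|z-y|\asymp t_i$ and
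$|x-z|\asymp|x-y|\asymp t_l$. Integrating only over $[z_1,3z_1/2]$, we find
\[
n(z)\cdot(z-x)\ge c\int_{z_1}^{x_1}(x_1-t)\psi''(t)\,dt\ge c\,t_l(\kappa t_i)^{-1/2}.
\]
On $[s_n,r_n]$, the function $\psi(t)+4\sqrt{t/\kappa}$ is affine with bounded slope. Let $e$
be the unit vector along its graph. The components of $z-y$ and $x-z$ along $e$ are comparable
to $t_i$ and $t_l$. Their components orthogonal to $e$ are $O(\sqrt{t_i/\kappa})$ and
$O(\sqrt{t_l/\kappa})$. Consequently
\[
|x-z|+|z-y|\le(x-y)\cdot e+C/\kappa\le|x-y|+C/\kappa .
\]
For $\kappa|z|\ge1$ we have $G_\kappa\asymp\kappa^{(d-3)/2}|z|^{-(d-1)/2}e^{-\kappa|z|}$ and
$|\nabla G_\kappa|\asymp\kappa G_\kappa$. Also $\sigma(P_i)\asymp t_i(t_i/\kappa)^{(d-2)/2}$. Hence
\[
\int_{P_i}\frac{|\p_nG_\kappa(z-x)|\,G_\kappa(z-y)}{G_\kappa(x-y)}\,d\sigma(z)
\ge c\,\kappa(\kappa t_i)^{-\frac12}\cdot\kappa^{\frac{d-3}2}t_i^{-\frac{d-1}2}\cdot t_i\Big(\frac{t_i}\kappa\Big)^{\frac{d-2}2}=c .
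\]
Put $M_l=\inf_{P_l}\mathsf N^\kappa(\cdot,y)/G_\kappa(\cdot-y)$. Then \eqref{pos} gives
$M_l\ge1+c\sum_{i<l}M_i$, whence $M_m\ge(1+c)^{m-1}$. Fix $x\in P_m$, so that $r\asymp r_n$.
Since $4^m\asymp r_n/s_n$, there is $p_0>0$, independent of $n$, such that
\begin{equation}\label{gain}
\mathsf N^{\kappa_n}(x,y)\ge c\,(\kappa_nr)^{2p_0}\,G_{\kappa_n}(x-y).
\end{equation}

\noindent{\it The contradiction.}
Suppose that \eqref{est1} holds for $j=0$ with the additional factor $(1+\tau)^{p_0}$. By
continuity it holds at the boundary points $x,y$ just chosen. Put
$\Psi(k)=k\,\mathsf N^{\sqrt{ik}}(x,y)$. Freezing at $y$ gives $kN_0(x,y)=\Psi(k/\gamma(y))$,
and freezing at $x$ gives $\Psi(k/\gamma(x))$. Both values of $\gamma$ are $1+O(r^\lambda)$,
and $\omega=\gamma(x)/\gamma(y)$ satisfies $\omega-1\asymp r^\lambda$.

Since $N(x,y)=N(y,x)$, subtracting the two estimates eliminates $N$. For $\tau\ge1$ we obtain
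\[
|\Psi(\omega k)-\Psi(k)|\le Cr^{\lambda-d}\tau^{p+1}e^{-a(1-Cr^\lambda)\tau},\qquad p=\tfrac{d+1}2+p_0 .
\]
Apply this to $\omega^ik$ for $i\ge0$ and add, noting that $\Psi(k)\to0$ as $k\to\infty$ by
\eqref{A1}. The numbers $\tau_i=\omega^{i/2}\tau$ satisfy
$\tau_i-\tau_{i-1}\asymp r^\lambda\tau_i$. So the terms with $i\ge1$ add up to at most
$Cr^{-d}\int_\tau^\infty s^pe^{-a(1-Cr^\lambda)s}ds$. For $i=0$ we use
$r^\lambda\tau\le e^{r^\lambda\tau}$. Thus
\[
|\Psi(k)|\le Cr^{-d}(1+\tau)^pe^{-a(1-Cr^\lambda)\tau}
\]
for $\tau\ge1$, and by \eqref{point} also for $\tau\le1$. Since $\kappa_nr^{1+\lambda}\le C$,
Lemma \ref{PL} gives $\mathsf N^{\kappa_n}(x,y)\le C(\kappa_nr)^{p_0}G_{\kappa_n}(x-y)$. As
$\kappa_nr\to\infty$, this contradicts \eqref{gain}. \qed

\subsection{Proof of Theorem \ref{lens}}

The metric $\mathsf g=\gamma^{-1}dz^2$ is that of the unit sphere in stereographic coordinates.
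The points $x,y$ are antipodal, and the segment joining them is a meridian. Hence
$\rho_\gamma(x,y)=\pi$, while $\rho_{\gamma_0}(x,y)=4$. If the theorem failed for some
$p\in[0,d-2)$, then \eqref{A1} for $N_0$ and Lemma \ref{PL} would give
$N^\kappa(x,y)\le C\kappa^pe^{-\pi\kappa}$ for $\kappa\ge1$. It therefore suffices to prove that
\begin{equation}\label{anti}
N^\kappa(x,y)\ge c\,\kappa^{d-2}e^{-\pi\kappa}\qquad\text{for large real }\kappa .
\end{equation}

We have $\nabla\cdot\gamma\nabla=\gamma^{-d/4}(\Delta_{\mathsf g}-V)\gamma^{d/4}$ with $V$
bounded. Use geodesic polar coordinates $(\theta,\omega)$ centered at $y$. Let $\Sigma$ be a cap
of directions around that of the segment, so small that the corresponding meridians stay in
$\Omega$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $\Sigma$. On
$U=\{4/\kappa<\theta<\pi-4/\kappa,\ \omega\in\Sigma\}$, set
\[
v=\gamma^{-d/4}(\sin\theta)^{-(d-1)/2}\big(f(\theta)-f(\pi-4/\kappa)\big)\varphi(\omega),
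\qquad f(\theta)=e^{-\kappa\theta+B\kappa^{-1}\cot\theta}.
\]
On $U$ we have $\kappa\sin\theta\ge2$. Hence $f\asymp e^{-\kappa\theta}$, $f'\le-\kappa f$, and
$f''\ge(\kappa^2+B\sin^{-2}\theta)f$. The angular term, $V$, and the conjugation by the power of
$\sin\theta$ produce a potential of size $O(\sin^{-2}\theta)$. For a large fixed $B$ it follows
that $\nabla\cdot\gamma\nabla v\ge\kappa^2v$ in $U$.

The function $v$ vanishes on $\p U$ except where $\theta=4/\kappa$. There
$v\le C\kappa^{(d-1)/2}$, whereas $N^\kappa(\cdot,y)\ge c\kappa^{d-2}$ by comparison with the
Dirichlet Green's function of a ball of radius $C/\kappa$. The maximum principle gives
$N^\kappa(\cdot,y)\ge c\kappa^{d-2-(d-1)/2}v$ in $U$. At the point of the segment where
$\theta=\pi-5/\kappa$, we have $v\ge c\kappa^{(d-1)/2}e^{-\pi\kappa}$. Harnack's inequality at
the scale $1/\kappa$ now yields \eqref{anti}. \qed

\begin{rem}
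Theorem \ref{lens} concerns a fixed distance $r$. We have not determined the best power of
$1+\tau$ in \eqref{est2} when attention is restricted to the range $r^\lambda\tau\le1$ and the
domain is rougher than $\cC^{1,\lambda/2}$.
\end{rem}

\section{Application to quantitative photo-acoustic imaging}

Let $d=3$. In the diffusion approximation, the background light fluence is governed by the
operator $i\omega/c_*-\frac13\nabla\cdot\mu_s^{-1}\nabla$. Here $\mu_s$ is the scattering
coefficient, $\omega$ the modulation frequency, and $c_*$ the speed of light. Let $\mathcal N$
be its Neumann function. Consider an absorber $\mathcal A=z+\epsilon B$, where $B$ is a fixed
bounded set and $\dist(z,\p\Omega)\ge C_0$. For $y\in\mathcal A$, put
\[
\gamma=\mu_s(y)/\mu_s,\qquad k=3\mu_s(y)\,\omega/c_* ,
\]
so that $\gamma_0=1$ and $\mathcal N=3\mu_s(y)N$. In \cite[Section 3]{AKK}, $\mathcal N$ is
replaced on $\mathcal A\times\mathcal A$ by a Newtonian kernel, under an assumption that amounts
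to $\sqrt k\,\epsilon\ll1$. An explicit kernel is in fact available in a larger range.

\begin{thm}
Let $\Omega$ be a bounded Lipschitz domain. Assume \eqref{ell} with $\lambda<1$, and let
$k\ge k_0>0$. If $\epsilon$ is small and $\sqrt k\,\epsilon^{1+\lambda}\le1$, then for $x\ne y$
in $\mathcal A$,
\[
\Big|\mathcal N(x,y)\Big/\frac{3\mu_s(y)\,e^{-\sqrt{ik}\,r}}{4\pi r}-1\Big|\le Cr^\lambda(1+\sqrt k\,r),
\]
where $C$ depends also on $k_0$, $C_0$ and $B$.
\end{thm}

\begin{proof}
Here $\cG=r^{-1}e^{-a\tau}$ and $r^\lambda\tau\le C$, so Theorem \ref{main} gives
$|N-N_0|\le Cr^\lambda(1+\tau)\cG$. Apply \eqref{loc} to $N_0$ and the kernel $G_{\sqrt{ik}}$,
with $\eta=1$ on $B_{C_0/4}(z)$ and $\eta$ supported in $B_{C_0/2}(z)$. By Lemmas
\ref{basiclem} and \ref{agmon}, $|N_0(x,y)-G_{\sqrt{ik}}(x-y)|\le Ce^{-c\sqrt k}$. For small
$\epsilon$ this is at most $Cr^\lambda\cG$.
\end{proof}

Thus the relative error is small whenever $\epsilon$ and $\sqrt k\,\epsilon^{1+\lambda}$ are
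small, which allows the absorber to span many diffusion lengths. Theorem \ref{radial} shows that
the second condition cannot be dropped.

\end{document}
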